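# Quantum group invariant quantizations of the coadjoint representation: existence and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donin constructed a $U_h(\mathfrak g)$-invariant quantization of the symmetric algebra $S\mathfrak g$ for $\mathfrak g=\mathfrak{sl}_n$, and conjectured that none exists for any other simple Lie algebra. We prove the conjecture for the five exceptional algebras and disprove it for all orthogonal and symplectic algebras not of type $A$. Outside type $A$ we classify all such quantizations. We also construct two-parameter quantizations over the cone $h^2=tv$.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$, and let $G$ be a connected group with Lie algebra $\mathfrak g$. Fix a nondegenerate invariant form and use it to identify $A=S\mathfrak g$ with $\mathbb C[\mathfrak g]$. Let $\Omega=\sum e_i\otimes e_i$ for an orthonormal basis $(e_i)$. Choose root vectors with $(E_\alpha,E_{-\alpha})=1$, write $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$, and put
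$$r_0=\sum_{\alpha>0}E_\alpha\wedge E_{-\alpha},\qquad \varphi=[\![r_0,r_0]\!].$$
Here $[\![\ ,\ ]\!]$ is the Schouten bracket. For $\psi\in\wedge^k\mathfrak g$, let $\psi_{\mathfrak g}$ be the polyvector field on $\mathfrak g$ induced by the adjoint action.

Fix an even group-like Drinfeld associator $\Phi$, and put $\Phi_h=\Phi(2h\Omega_{12},2h\Omega_{23})$. The quantum group $U_h(\mathfrak g)$ is $U(\mathfrak g)[[h]]$ with coproduct $\Delta_h=F\Delta F^{-1}$, where $F=1+\frac h2r+O(h^2)$, $r\in\wedge^2\mathfrak g$, $[\![r,r]\!]=\varphi$, and
$$(F\otimes1)(\Delta\otimes\mathrm{id})(F)=(1\otimes F)(\mathrm{id}\otimes\Delta)(F)\,\Phi_h.\tag{1}$$
This includes the Drinfeld–Jimbo quantum group and its twists [Dr1, Dr2]. Our results hold for every such $F$.

A *quantization* of $A$ is an associative $\mathbb C[[h]]$-bilinear product on $A[[h]]$ that deforms the commutative product and makes $A[[h]]$ a $U_h(\mathfrak g)$-module algebra. An *isomorphism* of quantizations is a $\mathbb C[[h]]$-algebra isomorphism commuting with $\mathfrak g$.

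By [D1, Prop. 2.2], the Poisson bracket of a quantization is $f-r_{\mathfrak g}$, where $f$ is a *$\varphi$-bracket*: a $G$-invariant bivector field with
$$[\![f,f]\!]=-\varphi_{\mathfrak g}.$$
Let $s$ be the Lie–Poisson bracket. Its standard quantization is
$$(S\mathfrak g)_t=T(\mathfrak g)[t]/(\xi\eta-\eta\xi-t[\xi,\eta]).$$

### Previous results

Donin [D1, §3] proved the following.

* For $\mathfrak g$ of type $A$, the family $(S\mathfrak g)_t$ extends to a $U_h(\mathfrak g)$-invariant family $(S\mathfrak g)_{t,h}$ with independent parameters $t,h$.
* For other simple $\mathfrak g$ there is no such family, and no one-parameter quantization that is a quadratic algebra.

He conjectured that outside type $A$ there is no one-parameter quantization at all [D1, Introduction and §3.3]. In [D2, §6] he made the stronger conjecture that there is no $\varphi$-bracket on $\mathfrak g$. He also observed there that a $\varphi$-bracket always exists near $0$, so any obstruction must be global.

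Later work treats graded quantum symmetric algebras [Z], semisimple orbits and conjugacy classes [D3, M], and groups and moduli spaces [LS]. To my knowledge, the conjecture had not been decided for any simple Lie algebra outside type $A$.

### New results

**Theorem A.** *The algebra $S\mathfrak g$ has a quantization if and only if $\mathfrak g$ is classical. The number of isomorphism classes of quantizations is as follows.*

| Type | Number of classes |
|---|---|
| $A_n$ | infinite |
| $B_n,\ C_n\ (n\ge3)$ and $D_n\ (n\ge5)$ | 1 |
| $B_2=C_2$ | 2 |
| $D_4$ | 3 |
| $G_2,\ F_4,\ E_6,\ E_7,\ E_8$ | 0 |

From now on, "type $B$, $C$ or $D$" excludes algebras that are also of type $A$. For such $\mathfrak g$, a *vector representation* is a module $V$ that identifies $\mathfrak g$ with $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$. Up to isomorphism there are two for $\mathfrak{so}_5\cong\mathfrak{sp}_4$, three for $\mathfrak{so}_8$, and one otherwise. Using products in $\operatorname{End}V$, define a cubic invariant bivector field by its values on linear functions:
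$$\kappa_V(\xi,\eta)(x)=(x\xi x,\,[x,\eta]).$$

**Theorem B.**

1. *If $\mathfrak g$ is exceptional, there is no $\varphi$-bracket on $\mathfrak g$, even with entire holomorphic coefficients.*
2. *If $\mathfrak g$ has type $B$, $C$ or $D$, the polynomial $\varphi$-brackets on $\mathfrak g$ are exactly*
$$f_{V,a}=a\,s+a^{-1}\kappa_V,$$
*where $a\in\mathbb C^\times$ and $V$ is a vector representation. Each of them comes from a quantization.*

Double quantization also extends to all classical algebras, once the $(t,h)$-plane is replaced by a cone. Put $\Lambda=\mathbb C[[t,v,h]]/(h^2-tv)$.

**Theorem C.** *The following are equivalent:*

* *$\mathfrak g$ is classical;*
* *there is an associative $U_h(\mathfrak g)$-invariant deformation of the product on $A\widehat\otimes\Lambda$ whose restriction to $v=h=0$ is isomorphic to the $t$-adic completion of $(S\mathfrak g)_t$.*

*In types $B$, $C$, $D$, the commutator can be taken to be $ts+v\kappa_V-hr_{\mathfrak g}$ to first order.*

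The main new tool is a Jacobian identity (Lemma 2). It gives both the nonexistence and the classification. For existence, we write the known quantization of $G$ in Cayley coordinates.

## 2. Restriction to a Cartan subalgebra

Let $\mathfrak h$ be the Cartan subalgebra, $H$ its torus, $W$ the Weyl group, and $Q$ the root lattice. Let $f$ be an invariant bivector field on $\mathfrak g$ with polynomial or entire coefficients. For $x\in\mathfrak h$,
$$f(x)\in(\wedge^2\mathfrak g)^H=\wedge^2\mathfrak h\oplus\bigoplus_{\alpha>0}\mathbb C\,E_\alpha\wedge E_{-\alpha}.$$

The action map $G/H\times\mathfrak h^{\rm reg}\to\mathfrak g$ is étale with dense image. Its differential at $(H,x)$ sends $E_\alpha$ to $-\alpha(x)E_\alpha$. Thus $f$ is determined by its pullback, which is
$$\pi+\sum_{\alpha>0}c_\alpha B_\alpha,\qquad \alpha^2c_\alpha=f(E_\alpha,E_{-\alpha})|_{\mathfrak h}.\tag{2}$$
Here $\pi$ is a bivector field on $\mathfrak h$, and $B_\alpha$ is the invariant field on $G/H$ with value $E_\alpha\wedge E_{-\alpha}$ at the base point.

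Define $c_\alpha$ by (2) for all roots. Then $c_{-\alpha}=-c_\alpha$ and $c_{w\alpha}=c_\alpha\circ w^{-1}$. In particular, $\alpha^2c_\alpha$ is odd under the reflection in $\alpha$, so it is divisible by $\alpha$. Hence
$$q_\alpha:=\alpha c_\alpha=q_{-\alpha}$$
is polynomial, respectively entire.

Decompose $[\![f,f]\!]+\varphi_{\mathfrak g}$ according to the number of factors tangent to $\mathfrak h$. Up to nonzero constant factors, its components are
$$[\![\pi,\pi]\!],\qquad \pi(dc_\alpha,\cdot),\qquad c_\alpha c_\beta+c_\beta c_\gamma+c_\gamma c_\alpha+1\quad(\alpha+\beta+\gamma=0).\tag{3}$$
The first two come from the Leibniz rule. The third is the computation on $G/H$ in [DGS] and [D1, §4.1]. Its constant is fixed by the Sklyanin bracket, for which $c_\alpha=1$ for all $\alpha>0$.

Put
$$u_\alpha=q_\alpha+\alpha,\qquad \lambda_\alpha=\frac{u_\alpha}{u_{-\alpha}}=\frac{c_\alpha+1}{c_\alpha-1}=1+\frac{2\alpha}{u_{-\alpha}}.\tag{4}$$
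On a single orbit, this substitution appears in [D1, §4.1].

**Lemma 1.** *Suppose that $\mathfrak g$ is not of type $A$ and that $f$ is a $\varphi$-bracket.*

1. *The value $u_\alpha(0)=a$ is nonzero and independent of $\alpha$.*
2. *The map $\alpha\mapsto\lambda_\alpha$ extends to a $W$-equivariant homomorphism $\chi\mapsto\lambda_\chi$ from $Q$ to the multiplicative group of meromorphic functions on $\mathfrak h$. Near $0$, $\lambda_\chi=1+2\chi/a+O(|x|^2)$.*
3. *$\pi=0$.*

*Proof.* Expand $f=\sum f_k$ by the degree of the coefficients. Outside type $A$ there are no invariant bivector fields of degree $0$ or $2$, and those of degree $1$ are the multiples of $s$ [D1, proof of Prop. 3.6]. So $f_1=as$, and the cubic part of the equation for $f$ is
$$2a[\![s,f_3]\!]=-\varphi_{\mathfrak g}.$$
By (3), $\varphi_{\mathfrak g}\neq0$, so $a\ne0$. Since $s$ has $q_\alpha=1$, this proves (1).

The vanishing of the last expression in (3) is equivalent to $\lambda_\alpha\lambda_\beta\lambda_\gamma=1$. Also $\lambda_{-\alpha}=\lambda_\alpha^{-1}$. By induction on height, the homomorphism defined by the values on simple roots agrees with $\lambda_\alpha$ on every root. The expansion at $0$ follows from (4).

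By that expansion, the differentials $d\lambda_\alpha$ span the cotangent space at a generic point, and hence so do the $dc_\alpha$. Now (3) gives $\pi=0$. ∎

## 3. A Jacobian identity and the exceptional algebras

Keep the hypotheses of Lemma 1. The degree of a rational function means the degree of its numerator minus that of its denominator. If $f$ is polynomial, put $d_\alpha=\deg u_\alpha$. This number depends only on the $W$-orbit of $\alpha$. It is at least $1$, because $u_\alpha-u_{-\alpha}=2\alpha$. Since $d_\alpha=d_{-\alpha}$, every $\lambda_\chi$ has degree $0$.

**Lemma 2.** *Let $\beta_1,\dots,\beta_n$ be linearly independent roots, used as coordinates on $\mathfrak h$. Suppose that*
$$\chi=\sum_j\theta_j\beta_j\in Q,\qquad 0<\theta_j<1\ \text{ for all } j.$$
*Then*
$$\Psi_\chi:=\lambda_\chi\cdot\prod_ju_{-\beta_j}\cdot\det\left(\frac{\partial\log\lambda_{\beta_i}}{\partial\beta_j}\right)$$
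*is entire, and $\Psi_\chi(0)=2^n$. If $f$ is polynomial, then $\Psi_\chi=2^n$ identically.*

*Proof.* Let $Z$ be an irreducible hypersurface, with local equation $y$ at a generic point. There
$$d\log\lambda_{\beta_i}=k_i\,\frac{dy}{y}+\text{a regular form},\qquad k_i=\operatorname{ord}_Z\lambda_{\beta_i}.$$
Take the wedge product of these $n$ forms. It follows that the determinant has at most a simple pole along $Z$, and has no pole unless some $u_{\pm\beta_j}$ vanishes on $Z$.

On the other hand, $\operatorname{ord}_Z\lambda_\chi$ is linear in $\chi$, so
$$\operatorname{ord}_Z\Big(\lambda_\chi\prod_ju_{-\beta_j}\Big)=\sum_j\big(\theta_j\operatorname{ord}_Zu_{\beta_j}+(1-\theta_j)\operatorname{ord}_Zu_{-\beta_j}\big).$$
This is a nonnegative integer, and it is positive whenever some $u_{\pm\beta_j}$ vanishes on $Z$. Thus $\Psi_\chi$ has no poles. By Lemma 1, its value at $0$ is $a^n(2/a)^n=2^n$.

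Now let $f$ be polynomial. By (4), $\lambda_{\beta_i}-1$ has degree $1-d_{\beta_i}$. Hence the entries in row $i$ of the determinant have degree at most $-d_{\beta_i}$. So $\Psi_\chi$ is a polynomial of degree at most $0$. ∎

### Proof of Theorem B(1)

Let $\alpha_1,\dots,\alpha_n$ be the simple roots, and let $\alpha_0$ be the negative of the highest root. Write $\sum_{j=0}^nk_j\alpha_j=0$ with $k_0=1$. In types $G_2,F_4,E_6,E_7,E_8$, the largest coefficient is $3,4,3,4,6$ respectively, and it occurs at exactly one index $i$.

Take as the $\beta$'s the roots $\alpha_j$ with $j\ne i$. Both
$$\chi=-\alpha_i=\sum_{j\ne i}\frac{k_j}{k_i}\alpha_j\qquad\text{and}\qquad\chi'=\sum_{j\ne i}\alpha_j-\chi$$
satisfy the hypothesis of Lemma 2. They are distinct, because their $\alpha_0$-coordinates are $1/k_i$ and $1-1/k_i$. By definition,
$$\lambda_{\chi-\chi'}=\Psi_\chi/\Psi_{\chi'}.\tag{5}$$

*Polynomial case.* Lemma 2 gives $\lambda_{\chi-\chi'}=1$. But by Lemma 1 its differential at $0$ is $2(\chi-\chi')/a\neq0$, a contradiction. This argument uses polynomiality only of the functions $q_\alpha$.

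*Entire case.* It suffices to show that the $q_\alpha$ are polynomials. Let $T(\rho,g)$ and $m(\rho,g)$ be the Nevanlinna characteristic and proximity functions of a meromorphic function $g\ne0$ on $\mathbb C^n$. Besides their elementary properties, we use two standard theorems [V, NW].

* The logarithmic derivative lemma: $m(\rho,\partial_jg/g)=O(\log\rho+\log^+T(\rho,g))$ for $\rho$ outside a set of finite measure.
* If $T(\rho,g)=O(\log\rho)$ along a sequence $\rho\to\infty$, then $g$ is rational.

Put $T(\rho)=\sum_\alpha T(\rho,c_\alpha)$ and $S(\rho)=\log\rho+\log^+T(\rho)$. We have $u_{\pm\beta}=\beta(c_\beta\pm1)$ and $d\log\lambda_\beta=-2\,dc_\beta/(c_\beta^2-1)$. Hadamard's inequality therefore gives
$$|\Psi_\chi|\le\prod_j2|\beta_j|\left\|\frac{dc_{\beta_j}}{c_{\beta_j}+1}\right\|^{1-\theta_j}\left\|\frac{dc_{\beta_j}}{c_{\beta_j}-1}\right\|^{\theta_j}.$$
Since $\Psi_\chi$ is entire, $T(\rho,\Psi_\chi)=m(\rho,\Psi_\chi)=O(S(\rho))$ outside a set of finite measure.

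The same estimate holds for $\chi'$ and for all $W$-translates of these data. By (5), $T(\rho,\lambda_{w(\chi-\chi')})=O(S(\rho))$ for all $w\in W$. The vectors $w(\chi-\chi')$ generate a sublattice of finite index in $Q$. Hence $T(\rho,\lambda_\alpha)=O(S(\rho))$ for every root.

By (4), it follows that $T(\rho)=O(S(\rho))$, and so $T(\rho)=O(\log\rho)$, outside a set of finite measure. Each $q_\alpha$ is therefore rational. Being entire, it is a polynomial. ∎

## 4. Existence in types B, C, D

Let $G=SO(V)$ or $Sp(V)$. Put $\mathfrak d=\mathfrak g\oplus\mathfrak g$, with $\xi'=(\xi,0)$ and $\xi''=(0,\xi)$. Write $\mathfrak d=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the diagonal and $\mathfrak p$ is the antidiagonal.

### A polynomial action of $\mathfrak d$

The algebra $\mathfrak d$ acts on functions on $G$ through the vector fields $\xi'(g)=-\xi g$ and $\xi''(g)=g\xi$. The Cayley transform $x=(g-1)(g+1)^{-1}$ is a birational map from $G$ to $\mathfrak g$, and
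$$dx=\tfrac12(1-x)\,dg\,(1-x).$$
In this coordinate the vector fields become
$$\xi'=\tfrac12(D_\xi-K_\xi),\qquad \xi''=\tfrac12(D_\xi+K_\xi),$$
where
$$D_\xi(x)=[x,\xi],\qquad K_\xi(x)=\xi-x\xi x.$$
These fields are polynomial, so $\mathfrak d$ acts on $A$ by derivations. The subalgebra $\mathfrak k$ acts by the adjoint action and preserves degrees. Each element of $\mathfrak p$ acts as a sum of operators of degrees $-1$ and $+1$.

Let $m$ be the commutative product of $A$, and put
$$\tau=\sum_i(e_i'\otimes e_i'-e_i''\otimes e_i'')\in\mathfrak k\otimes\mathfrak p+\mathfrak p\otimes\mathfrak k.$$
Then $m\tau=0$, because $\sum e_ig\otimes e_ig=\sum ge_i\otimes ge_i$ for $g\in G$.

### The product

We use the fusion construction of Li-Bland and Ševera [LS, Prop. 1 and Thm. 2]; compare [D2, §5]. Let $\Phi',\Phi'',\Phi^{\mathfrak k}\in U(\mathfrak d)^{\otimes3}[[h]]$ be the images of $\Phi_h$ under the first, second and diagonal embeddings of $\mathfrak g$. By [LS, Thm. 2 and its proof], there is a $\mathfrak k$-invariant element
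$$J=1+h\sum_ie_i''\otimes e_i'+O(h^2)\in U(\mathfrak d)^{\otimes2}[[h]]$$
such that
$$\Phi'\Phi''\,J_{12,3}J_{1,2}=J_{1,23}J_{2,3}\,\Phi^{\mathfrak k}.\tag{6}$$
Here $J_{12,3}=(\Delta\otimes\mathrm{id})J$, and similarly for the other indices.

Since $\Phi$ is even and group-like,
$$\Phi'\Phi''=\Phi(2h\tau_{12},2h\tau_{23}).\tag{7}$$
Thus $m\tau=0$ implies $m(m\otimes\mathrm{id})\Phi'\Phi''=m(m\otimes\mathrm{id})$. By (6), the $\mathfrak g$-invariant product $\mu=mJ$ satisfies
$$\mu(\mu\otimes\mathrm{id})=\mu(\mathrm{id}\otimes\mu)\Phi_h.\tag{8}$$
By (1), $\mu F^{-1}$ is then a quantization of $A$.

Its $\varphi$-bracket is
$$\sum_ie_i''\wedge e_i'=\tfrac12\sum_iK_{e_i}\wedge D_{e_i},$$
the quasi-Poisson bracket of [AKM] in Cayley coordinates. On linear functions $\xi,\eta$ it takes the value $(\xi-x\xi x,[\eta,x])$. It therefore equals $s+\kappa_V$.

Dilations of $\mathfrak g$ commute with $G$. Transporting the product by dilations gives a quantization with $\varphi$-bracket $f_{V,a}$ for every $a\ne0$.

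### Proof of Theorem C

Symmetrization identifies $U(\mathfrak d)$ with $S(\mathfrak d)$, as a coalgebra and as a $\mathfrak k$-module. Grade its tensor powers by the number of factors from $\mathfrak p$, and call this the $\mathfrak p$-degree. The associated increasing filtration is multiplicative, since $[\mathfrak k,\mathfrak k]\subset\mathfrak k$.

**Lemma 3.** *One can choose $J=\sum h^kJ_k$, $\mathfrak k$-invariant and satisfying (6), with the same skew part of $J_1$, so that $J_k$ has $\mathfrak p$-degree at most $k$ for every $k$.*

*Proof.* The argument is modelled on the construction of admissible twists in [EH]. For $\mathfrak k$-invariant $g\in1+hU(\mathfrak d)[[h]]$, the substitution
$$J\mapsto\Delta(g)J(g^{-1}\otimes g^{-1})$$
preserves (6), invariance, and the skew part of $J_1$.

Suppose the bound holds below order $k$, where $k\geq1$. By (7), the coefficient of $h^j$ in $\Phi'\Phi''$ has $\mathfrak p$-degree at most $j$. The element $\Phi^{\mathfrak k}$ has $\mathfrak p$-degree $0$. So the coefficient of $h^k$ in (6) shows that
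$$\partial J_k=(J_k)_{2,3}-(J_k)_{12,3}+(J_k)_{1,23}-(J_k)_{1,2}$$
has $\mathfrak p$-degree at most $k$.

The co-Hochschild differential $\partial$ preserves the grading, and its cohomology is $\wedge^\bullet\mathfrak d$ [Dr1]. Hence the part of $J_k$ of $\mathfrak p$-degree greater than $k$ equals $\partial y+\omega$, with $y\in U(\mathfrak d)$ and $\omega\in\wedge^2\mathfrak d$. By semisimplicity of $\mathfrak k$, we can take $y$ and $\omega$ invariant, with components only in $\mathfrak p$-degrees greater than $k$. Then $\omega\in(\wedge^2\mathfrak p)^{\mathfrak k}=0$.

The substitution with $g=1+h^ky$ changes $J_k$ by $\Delta y-y\otimes1-1\otimes y=-\partial y$. This gives the bound in order $k$. The successive substitutions converge $h$-adically. ∎

With this choice of $J$,
$$\mu=\sum_{|j|\le k}h^k\mu_{k,j},$$
where $\mu_{k,j}$ changes total polynomial degree by $j$. Treat $a$ as a variable and transport $\mu$ by dilation. The result is
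$$\mu_a=\sum_{|j|\le k}h^ka^{-j}\mu_{k,j},$$
which is still invariant and satisfies (8).

Embed $\Lambda$ in $\mathbb C[a^{\pm1}][[h]]$ by $t=ah$ and $v=h/a$. For $|j|\le k$, the element $h^ka^{-j}$ is a monomial of degree $k$ in $t,v,h$. So $\mu_aF^{-1}$ is an associative $U_h(\mathfrak g)$-invariant product over $\Lambda$. Its commutator is $ts+v\kappa_V-hr_{\mathfrak g}$ to first order.

On $v=h=0$ the product is $\sum t^k\mu_{k,-k}$. The commutator of $\xi,\eta\in\mathfrak g$ is then $t[\xi,\eta]+t^2\omega(\xi,\eta)$, where $\omega$ is an invariant skew form on $\mathfrak g$. Such a form is zero. We obtain a homomorphism from the completion of $(S\mathfrak g)_t$. It is an isomorphism modulo $t$, hence an isomorphism.

This proves Theorem C in types $B$, $C$, $D$. In type $A$, extend scalars in Donin's family. For exceptional $\mathfrak g$, the specialization $t=v=h$ of such a family would contradict Theorem B(1). ∎

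## 5. Classification of the brackets

Let $\mathfrak g$ have type $B$, $C$ or $D$. Let $x_1,\dots,x_n$ be the usual coordinates on $\mathfrak h$, so that the nonzero weights of $V$ are $\pm x_i$. Let $\epsilon_1,\dots,\epsilon_n$ be the dual basis.

Write a root as $\alpha=\omega-\omega'$, with $\omega,\omega'$ weights of $V$. For $x\in\mathfrak h$ we have $xE_\alpha x=\omega(x)\omega'(x)E_\alpha$. By (2), the bracket $f_{V,a}$ therefore has $q_\alpha=a-\omega\omega'/a$, and
$$u_\alpha=\frac{(a+\omega)(a-\omega')}a,\qquad \lambda_\alpha=\prod_i\Big(\frac{a+x_i}{a-x_i}\Big)^{\alpha(\epsilon_i)}.\tag{9}$$

Now let $f$ be any polynomial $\varphi$-bracket. By Lemma 1(3), it suffices to show that its functions $\lambda_\alpha$ are given by (9) for some $V$.

The polynomials $u_\alpha$ and $u_{-\alpha}$ are coprime, since their difference is $2\alpha$ and they do not vanish at $0$. Thus $u_\alpha$ is the numerator of $\lambda_\alpha$ in lowest terms.

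### Step 1. The bound $d_\alpha\le2$

Suppose first that there are two root lengths. Let $d_s$ and $d_l$ be the degrees for short and long roots. A long root is a sum of two short roots, so $d_l\le2d_s$. This proves the bound if $d_s=1$.

If $d_s\ge2$, take a short root $\alpha$ and write $2\alpha=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2$ long. Comparing numerators in
$$\lambda_\alpha^2=\lambda_{\gamma_1}\lambda_{\gamma_2}$$
gives $d_s\le d_l$. By (4), $\lambda_\alpha^2-1$ has degree exactly $1-d_s$, while $\lambda_{\gamma_1}\lambda_{\gamma_2}-1$ has degree at most $1-d_l$. So $d_s=d_l$.

In every type, we may therefore assume that all $d_\alpha$ equal one number $d\ge2$. For $k\le l$, put
$$R[k,l]=\{x_k-x_{k+1},\ \dots,\ x_{l-1}-x_l,\ x_l+x_k\},$$
so that $R[k,k]=\{2x_k\}$. This set is linearly independent and has sum $2x_k$. Choose roots $\beta_1,\dots,\beta_n$ as follows.

| Type | $\{\beta_j\}$ | $\chi=\frac12\sum\beta_j$ |
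|---|---|---|
| $B_n$ | $R[1,n]$ | $x_1$ |
| $C_n$ | $R[1,1]\cup R[2,n]$ | $x_1+x_2$ |
| $D_n$ | $R[1,2]\cup R[3,n]$ | $x_1+x_3$ |

In each case $\chi\in Q$, so Lemma 2 applies. Put $y_i=\lambda_{\beta_i}-1=2\beta_i/u_{-\beta_i}$. Since $\prod\lambda_{\beta_i}=\lambda_\chi^2$, the identity $\Psi_\chi=2^n$ becomes
$$\det\Big(\frac{\beta_j}{y_i}\frac{\partial y_i}{\partial\beta_j}\Big)=\lambda_\chi.\tag{10}$$

Order the Laurent monomials in the $\beta_j$ by total degree and then lexicographically. The leading monomial of a nonzero rational function is the quotient of the leading monomials of its numerator and denominator. Call a function *small* if it is zero or its leading monomial is less than $1$.

Let $\prod_j\beta_j^{M_{ij}}$ be the leading monomial of $y_i$. The $(i,j)$ entry in (10) is $M_{ij}$ plus a small function. Since $d\ge2$, every $\lambda_\alpha$ is $1$ plus a small function, and hence so is $\lambda_\chi$. Therefore
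$$\det M=1.$$
Each row of the integer matrix $M$ has sum $\deg y_i=1-d$. So $d-1$ divides $\det M$, and $d=2$.

### Step 2. The irreducible factors

Let $P$ be an irreducible factor of some $u_\alpha$, normalized by $P(0)=1$. The map $\chi\mapsto\operatorname{ord}_P\lambda_\chi$ is a nonzero coweight $\nu(P)$. For each coweight $\nu\ne0$, let $P_\nu$ be the product of the factors $P$ with $\nu(P)=\nu$. Then
$$\lambda_\alpha=\prod_\nu P_\nu^{\alpha(\nu)},\qquad P_{w\nu}=P_\nu\circ w^{-1}.$$

Let $\theta$ be the highest root. By Step 1,
$$2\ge d_\theta=\sum_{\nu\ne0\text{ dominant}}N(\nu)\deg P_\nu,\qquad N(\nu):=\sum_{\nu'\in W\nu}\max(\theta(\nu'),0).\tag{11}$$
We find all dominant $\nu=(\nu_1,\dots,\nu_n)\neq0$ with $N(\nu)\le2$.

*Type $C_n$, $n\ge2$ (including $B_2$).* Here $\theta=2x_1$, and the coordinates of $\nu$ lie either all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. If $k$ coordinates are nonzero, sign changes give $N(\nu)\ge2^k\nu_1$. So either $\nu=\epsilon_1$, or $n=2$ and $\nu=(\frac12,\frac12)$.

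*Types $B_n$, $n\ge3$, and $D_n$, $n\ge4$, with integer coordinates.* Here $\theta=x_1+x_2$. Suppose $\nu_2\ge1$. Then $\nu$ itself contributes at least $2$ to $N(\nu)$, and a second element of its orbit contributes positively. If $\nu_3=0$, that element is obtained by interchanging the second and third coordinates. Otherwise, change the sign of the third coordinate, and in type $D$ also of the fourth. Hence $N(\nu)\le 2$ forces $\nu_2=0$. Then $N(\nu)=2\nu_1$, so $\nu=\epsilon_1$.

*Type $D_n$ with coordinates in $\mathbb Z+\frac12$.* Even sign changes of the last $n-2$ coordinates give $N(\nu)\ge2^{n-3}(\nu_1+\nu_2)$. So $n=4$ and $\nu=(\frac12,\frac12,\frac12,\pm\frac12)$.

In all the surviving cases, $N(\nu)=2$. By (11), exactly one $W$-orbit of coweights occurs, and its polynomials $P_\nu$ have degree $1$.

### Step 3. Identification

The extra orbit for $\mathfrak{sp}_4$ is $\{\pm\epsilon_i\}$ in the coordinates of $\mathfrak{so}_5$. The two extra orbits for $\mathfrak{so}_8$ are images of $\{\pm\epsilon_i\}$ under triality. Thus, for exactly one vector representation $V$, the orbit that occurs is $\{\pm\epsilon_i\}$.

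The polynomial $P_{\epsilon_1}$ is invariant under the stabilizer of $\epsilon_1$, so it equals $1+bx_1$ for some $b$. By equivariance, $P_{\pm\epsilon_i}=1\pm bx_i$. Lemma 1(2) gives $b=1/a$.

Hence $\lambda_\alpha$ is given by (9), and $f=f_{V,a}$. Together with §4, this proves Theorem B(2). ∎

## 6. Classification of the quantizations

In Lemmas 4 and 5, $\mathfrak g$ has type $B$, $C$ or $D$, and $f=f_{V,1}$.

**Lemma 4.** *If $b$ is an invariant polynomial bivector field with $[\![f,b]\!]=0$, then $b=L_Xf$ for an invariant polynomial vector field $X$ on $\mathfrak g$.*

*Proof.* Let $\dot\pi,\dot c_\alpha,\dot q_\alpha$ be the data attached to $b$ in §2. Linearize (3) at $f$. Since $\pi=0$, we get $\dot\pi(dc_\alpha,\cdot)=0$, and so $\dot\pi=0$. We also find that the variations of $\log\lambda_\alpha$,
$$\ell_\alpha=-\frac{2\alpha\dot q_\alpha}{u_\alpha u_{-\alpha}},$$
are additive in $\alpha$. Thus $\ell_\alpha=\alpha(\ell)$ for a $W$-equivariant rational map $\ell=(\ell_1,\dots,\ell_n)$ from $\mathfrak h$ to $\mathfrak h$.

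Apply (9) to the roots $x_i\pm x_j$. For every $j\ne i$, the denominator of $\ell_i$ divides $(1-x_i^2)(1-x_j^2)$. If $n\ge3$, two choices of $j$ show that it divides $1-x_i^2$. If $n=2$, the root $x_i$ or $2x_i$ shows that it also divides $(1-x_i^2)^2$, with the same conclusion.

Therefore
$$X=\tfrac12\sum_i(1-x_i^2)\,\ell_i\,\frac{\partial}{\partial x_i}$$
is a $W$-invariant polynomial vector field. By (9), $X\log\lambda_\alpha=\ell_\alpha$, which is equivalent to $Xc_\alpha=\dot c_\alpha$.

By Solomon's theorem [S], $X$ is a $\mathbb C[\mathfrak h]^W$-linear combination of gradients of invariant polynomials. By Chevalley's restriction theorem, it therefore extends to an invariant polynomial vector field on $\mathfrak g$. On $G/H\times\mathfrak h^{\rm reg}$ this extension is $(0,X)$. So $L_Xf=\sum_{\alpha>0}(Xc_\alpha)B_\alpha=b$. ∎

**Lemma 5.** *Any two quantizations with $\varphi$-bracket $f$ are isomorphic.*

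*Proof.* Put $p=f-r_{\mathfrak g}$. Suppose that the two products agree modulo $h^k$, where $k\ge1$, and let $h^k\gamma$ be the leading term of their difference. Then $\gamma$ is a $\mathfrak g$-invariant Hochschild $2$-cocycle. Hence $b=\gamma-\gamma^{\rm op}$ is an invariant polynomial bivector field.

If $k=1$, then $b=0$, because the Poisson brackets agree. If $k\ge2$, compare the Jacobi identities for the two commutators in order $h^{k+1}$. This gives $[\![p,b]\!]=0$. Invariant polyvector fields have zero Schouten bracket with $r_{\mathfrak g}$. So Lemma 4 gives $b=L_Xf=L_Xp$.

Transport one of the products by $\exp(\pm h^{k-1}X)$. Since $X$ is a derivation of $A$, this does not change the product modulo $h^k$. It changes the commutator in order $h^k$ by $\pm L_Xp$. We may therefore assume that $\gamma$ is symmetric.

Now $m+\varepsilon\gamma$ is a commutative associative product on $A[\varepsilon]/(\varepsilon^2)$, with unit $1-\varepsilon\gamma(1,1)$. The inclusion of $\mathfrak g$ extends to an equivariant homomorphism from $S\mathfrak g$ to this algebra. Write it as $\mathrm{id}+\varepsilon Y$. Then
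$$\gamma(a_1,a_2)=Y(a_1a_2)-Y(a_1)a_2-a_1Y(a_2).$$
Transport by $\mathrm{id}\pm h^kY$ makes the two products agree modulo $h^{k+1}$.

All these transformations commute with $\mathfrak g$, and their composite converges $h$-adically. ∎

### Proof of Theorem A

*Exceptional types.* A quantization would give a polynomial $\varphi$-bracket, contradicting Theorem B(1).

*Types $B$, $C$, $D$.* By Theorem B(2), every quantization has $\varphi$-bracket $f_{V,a}$ for some $V$ and $a$. A dilation makes $a=1$. By Lemma 5 and §4, each vector representation then gives exactly one isomorphism class.

It remains to distinguish different $V$. An isomorphism of quantizations reduces modulo $h$ to an equivariant polynomial automorphism $\psi$ of $\mathfrak g$. This automorphism preserves $r_{\mathfrak g}$, so it carries one $\varphi$-bracket to the other.

Since $\psi$ preserves stabilizers, it preserves $\mathfrak h$ and $\mathfrak h^{\rm reg}$. It acts on $G/H\times\mathfrak h^{\rm reg}$ as $\mathrm{id}\times\psi|_{\mathfrak h}$. So it carries the functions $\lambda_\alpha$ of one bracket to those of the other, and it preserves the set of coweights $\nu(P)$. By Step 3 of §5, this set determines $V$.

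*Type $A$.* Donin's family [D1, Prop. 3.2] has generators $\mathfrak g[[h]]$ and relations
$$\xi\otimes\eta-\sigma_h(\xi\otimes\eta)=t[\xi,\eta]_h,$$
where $\sigma_h$ deforms the flip and $[\ ,\ ]_h$ deforms the Lie bracket. For $k\ge1$, set $t=h^k$ and complete $h$-adically. This gives a quantization $\mathcal A_k$.

The algebra $\mathcal A_k$ has exactly one equivariant $\mathbb C[[h]]$-algebra homomorphism to $\mathbb C[[h]]$, namely the one that kills the generators. Let $I$ be its kernel, and let $\overline{I^2}$ be the $h$-adic closure of $I^2$. Since $[\ ,\ ]_h$ is surjective,
$$I/\overline{I^2}\cong\mathfrak g[[h]]/h^k\mathfrak g[[h]].$$
Hence the quantizations $\mathcal A_k$ are pairwise non-isomorphic. ∎
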